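\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mm}{\mathbf{m}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[ASEP and product martingales]{Asymmetric Simple Exclusion Process with open boundaries and product martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bryc and Weso{\l}owski that writes the generating function of the stationary open ASEP as a joint moment of a quadratic harness. The Askey-Wilson integral shows at once that certain finite products of linear factors are martingales. Two consecutive products differ by one factor, and this produces a bidiagonal solution of the matrix ansatz that can be checked in three lines. The projection formula for the Askey-Wilson polynomials and the commutation relation for their Jacobi matrices are not needed.
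\end{abstract}
\maketitle

\section{Introduction}

\subsection{Asymmetric simple exclusion process with open boundaries}\label{Sec:ASEP}
The open asymmetric simple exclusion process (ASEP) is a continuous time Markov chain on configurations $\tau=(\tau_1,\dots,\tau_N)\in\{0,1\}^N$, where $\tau_j=1$ means that site $j$ holds a particle. On two neighboring sites, $10$ turns into $01$ at rate $1$, and $01$ turns into $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $N$ is filled at rate $\delta$ and emptied at rate $\beta$. We always take
\[
\alpha,\beta>0,\qquad \gamma,\delta\ge0,\qquad 0\le q<1 .
\]
Every configuration can be emptied through the right end, and can be built from the empty one through the left end. So the chain is irreducible. We write $\mu_N$ for its stationary law and $\langle\cdot\rangle_N$ for averages under $\mu_N$.

Let $A\ge B$ and $C\ge D$ be the roots of the equations
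\[
\beta z^2-(1-q-\beta+\delta)z-\delta=0\quad\text{and}\quad \alpha z^2-(1-q-\alpha+\gamma)z-\gamma=0,
\]
respectively. By Vieta's formulas,
\begin{equation}\label{rates}
\alpha=\frac{1-q}{(1+C)(1+D)},\quad \beta=\frac{1-q}{(1+A)(1+B)},\quad \gamma=-CD\alpha,\quad \delta=-AB\beta .
\end{equation}
Hence the rates for which $AC<1$ are in one-to-one correspondence with the points $(A,B,C,D,q)$ of the set
\[
\Omega=\{A,C\ge0,\ \ AC<1,\ \ -1<B,D\le0,\ \ 0\le q<1\}.
\]

\subsection{Overview of the result and of earlier work}
Bryc and Weso{\l}owski \cite[Theorem 1]{BW17} proved that on $\Omega$ the generating function of $\mu_N$ is a normalized joint moment of a Markov process $(Z_t)$. Their formula, restated as Theorem \ref{T-rep} in Section \ref{Sec:rep}, led to the construction of the stationary measure of the open KPZ equation in \cite{CK}. The purpose of this note is to prove it more simply.

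The proof in \cite{BW17} combines the matrix ansatz of \cite{DEHP} with the tridiagonal matrices of Uchiyama, Sasamoto and Wadati \cite{USW}. It imports three facts from \cite{BW10}. The first is that the Askey-Wilson polynomials, evaluated along $(Z_t)$, are martingales. This is a projection formula, which is derived from the connection coefficients of these polynomials. The second is that their Jacobi matrix is linear in $t$. The third is that the two coefficients of this linear function satisfy a $q$-commutation relation. The survey \cite{Corwin} presents the same proof, and the extension to $AC>1$ in \cite{WWY} follows the same route.

Our observation is that the martingales do not have to be orthogonal. We use instead the products
\[
\prod_{k=0}^{n-1}\frac{1-Aq^k\sqrt{1-q}\,Z_t+A^2q^{2k}t}{1-ABq^kt}.
\]
Their factors cancel against factors of the transition density, so their conditional expectations can be read off. Multiplication by $Z_t$ acts on them by a two-term recurrence which is visibly linear in $t$. In this way each of the three facts above is replaced by a calculation of a line or two. The only special function identity that we use is the Askey-Wilson integral, which says that the transition densities have total mass one.

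The ingredients have a history. Conditioning on one time after another, as in Step 3 below, is the device of \cite{BW17}. Lemma \ref{L-int} is classical and goes back to \cite{AW}. Corteel, Stanley, Stanton and Williams \cite[Section 3]{CSSW} used it to evaluate $\langle t^{\tau_1+\dots+\tau_N}\rangle_N$, after identifying this quantity with an Askey-Wilson moment by means of \cite{USW}. Bidiagonal matrices with the same diagonals as ours appear in the finite dimensional representations of Mallick and Sandow \cite[(10), (11)]{MS}. What we add is that the products are martingales, that their recurrence solves the matrix ansatz, and that this is enough for the theorem.

Sections \ref{Sec:MS} and \ref{Sec:QH} recall the matrix ansatz and the process. The theorem is proved in Section \ref{Sec:proof}.

\subsection{Matrix solution}\label{Sec:MS}
Let $\calV$ be the space of column vectors with finitely many non-zero entries, with standard basis $e_0,e_1,\dots$. Every infinite row vector defines a linear functional on $\calV$. The next lemma is due to Derrida, Evans, Hakim and Pasquier \cite{DEHP}; see also \cite{Sandow}. We include their telescoping argument.

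\begin{lemma}\label{L-MS}
Suppose that linear maps $\mD,\mE:\calV\to\calV$, a vector $|V\rangle\in\calV$ and a row vector $\langle W|$ satisfy
\begin{equation}\label{DEHP}
\mD\mE-q\mE\mD=\mD+\mE,\qquad (\beta\mD-\delta\mE)|V\rangle=|V\rangle,\qquad \langle W|(\alpha\mE-\gamma\mD)=\langle W|.
\end{equation}
If $K_N=\langle W|(\mE+\mD)^N|V\rangle$ is not zero, then
\[
\Big\langle\prod_{j=1}^Nt_j^{\tau_j}\Big\rangle_N=\frac1{K_N}\langle W|(\mE+t_1\mD)\cdots(\mE+t_N\mD)|V\rangle .
\]
\end{lemma}

\begin{proof}
For a word $\tau$ in the letters $0,1$, let $F(\tau)$ be the number obtained by replacing $0$ with $\mE$ and $1$ with $\mD$, and placing the product between $\langle W|$ and $|V\rangle$. By \eqref{DEHP}, for all words $u,v$,
\begin{gather*}
F(u10v)-qF(u01v)=F(u0v)+F(u1v),\\
\alpha F(0v)-\gamma F(1v)=F(v),\qquad \beta F(u1)-\delta F(u0)=F(u).
\end{gather*}
Fix $\tau\in\{0,1\}^N$ and put $g_j=(2\tau_j-1)F(\tau\text{ with letter $j$ erased})$. The three identities say that, under the weights $F$, the net flow into $\tau$ is $g_1$ through the left boundary, $g_{j+1}-g_j$ through the bond $(j,j+1)$, and $-g_N$ through the right boundary. (If $\tau_j=\tau_{j+1}$, there is no flow through the bond and $g_j=g_{j+1}$.) These flows add up to zero. So $F$ solves the balance equations on $\{0,1\}^N$, and irreducibility gives $F=K_N\mu_N$.
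\end{proof}

\subsection{Quadratic harnesses}\label{Sec:QH}
We recall the definition of the process from \cite{BW10,BW17}. Write $(z)_n=\prod_{k=0}^{n-1}(1-zq^k)$ for $0\le n\le\infty$, and $(z_1,\dots,z_r)_n=(z_1)_n\cdots(z_r)_n$. The Askey-Wilson law $\nu(dx;a,b,c,d)$ is the probability measure that makes orthogonal the polynomials given by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{AW-rec}
2x\,p_n=p_{n+1}+\Big(a+\frac{1-u_n}{a}-av_n\Big)p_n+u_{n-1}v_n\,p_{n-1},
\end{equation}
where $u_0=(1-ab)(1-ac)(1-ad)/(1-abcd)$, $v_0=0$, and for $n\ge1$
\begin{align*}
u_n&=\frac{(1-abq^n)(1-acq^n)(1-adq^n)(1-abcdq^{n-1})}{(1-abcdq^{2n-1})(1-abcdq^{2n})},\\
v_n&=\frac{(1-q^n)(1-bcq^{n-1})(1-bdq^{n-1})(1-cdq^{n-1})}{(1-abcdq^{2n-2})(1-abcdq^{2n-1})}.
\end{align*}
The numerator of $1-u_n$ is divisible by $a$, so $a=0$ is allowed. We will need \eqref{AW-rec} only to see that the moments of $\nu$ are rational in the parameters.

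The law $\nu$ consists of a density on $(-1,1)$ and finitely many atoms. Atoms come only from parameters $z\in\{a,b,c,d\}$ with $|z|>1$, and they lie at the points $\frac12(zq^j+1/(zq^j))$ with $|zq^j|\ge1$. If $a,b$ are real, $c,d$ are real or complex conjugate, and all four have modulus less than $1$, then $\nu$ has the density
\begin{equation}\label{density}
f(x;a,b,c,d)=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{2\pi(abcd)_\infty\sqrt{1-x^2}}
\left|\frac{(e^{2i\theta})_\infty}{(ae^{i\theta},be^{i\theta},ce^{i\theta},de^{i\theta})_\infty}\right|^2,
\end{equation}
where $x=\cos\theta$. That \eqref{density} integrates to $1$ over $(-1,1)$ is the Askey-Wilson integral \cite[Theorem 2.1]{AW}.

For parameters in $\Omega$, the Askey-Wilson process $(Y_t)_{t>0}$ is the Markov process in which $Y_t$ has the law
\begin{equation}\label{marginal}
\nu\big(dy;A\sqrt t,B\sqrt t,C/\sqrt t,D/\sqrt t\big),
\end{equation}
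and, for $s<t$, the law of $Y_t$ given $Y_s=x$ is
\begin{equation}\label{transition}
\nu\big(dy;A\sqrt t,B\sqrt t,\sqrt{s/t}\,(x+\sqrt{x^2-1}),\sqrt{s/t}\,(x-\sqrt{x^2-1})\big).
\end{equation}
The quadratic harness is $Z_t=2\sqrt t\,Y_t/\sqrt{1-q}$. We denote expectation for this process by $\EE$, and put $\calF_s=\sigma(Y_r:r\le s)$.

\section{Representing the stationary law by the Markov process}\label{Sec:rep}

\begin{theorem}[Bryc and Weso{\l}owski \cite{BW17}]\label{T-rep}
Let $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $0\le q<1$ be such that $AC<1$. If $0<t_1\le t_2\le\dots\le t_N$, then
\begin{equation}\label{main}
\Big\langle\prod_{j=1}^Nt_j^{\tau_j}\Big\rangle_N
=\frac{\EE\Big(\prod_{j=1}^N\big(1+t_j+\sqrt{1-q}\,Z_{t_j}\big)\Big)}{\EE\Big(\big(2+\sqrt{1-q}\,Z_1\big)^N\Big)} .
\end{equation}
\end{theorem}

Two remarks precede the proof.

\begin{remark}\label{R-pos}
The denominator in \eqref{main} is positive. Indeed, $|B|,|D|<1$, so the atoms of $Y_1$ can come only from $A$ or $C$, and they lie in $[1,\infty)$. Thus $2+\sqrt{1-q}\,Z_1=2(1+Y_1)>0$ almost surely.
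\end{remark}

\begin{remark}
The expectations in \eqref{main} are iterated integrals against \eqref{marginal} and \eqref{transition}, and the proof uses them only in this form. It does not rely on the Chapman-Kolmogorov equations or on the harness properties proved in \cite{BW10}.
\end{remark}

\subsection{Proof of Theorem \ref{T-rep}}\label{Sec:proof}
Fix $t_1\le\dots\le t_N$, and choose $\eps\in(0,1)$ so that these times belong to $J=(\eps^2,\eps^{-2})$. In Steps 1--3 all times are in $J$, and the parameters are in the open subset of $\Omega$ given by
\begin{equation}\label{small}
A,\,-B,\,C,\,-D\in(0,\eps),\qquad q\in(0,1).
\end{equation}
Then the four parameters in \eqref{marginal} have modulus less than $1$. So $Y_s=\cos\theta_s$ for a real $\theta_s$, and the last two parameters in \eqref{transition} are $\sqrt{s/t}\,e^{\pm i\theta_s}$. Both laws therefore have densities of the form \eqref{density}. Step 4 removes the restriction \eqref{small}. We abbreviate
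\[
S_t=\sqrt{1-q}\,Z_t=2\sqrt t\,Y_t,\qquad L_t=1+t+S_t,\qquad A_n=Aq^n .
\]

\subsubsection*{Step 1: Product martingales}
\begin{lemma}\label{L-int}
For $a,b,c,d$ as in \eqref{density} and $n\ge0$,
\[
\int_{-1}^1\prod_{k=0}^{n-1}\big(1-2aq^kx+a^2q^{2k}\big)\,f(x;a,b,c,d)\,dx=\frac{(ab,ac,ad)_n}{(abcd)_n}.
\]
\end{lemma}

\begin{proof}
The product is $|(ae^{i\theta})_n|^2$. Since $(z)_\infty=(z)_n(zq^n)_\infty$, the integrand equals the right hand side times the probability density $f(x;aq^n,b,c,d)$.
\end{proof}

Define
\[
M_n(t)=\prod_{k=0}^{n-1}\frac{1-A_kS_t+A_k^2t}{1-A_kBt},\qquad w_n=\frac{(AC,AD)_n}{(ABCD)_n},
\]
and form the row vectors $\langle\mm_t|=[M_0(t),M_1(t),\dots]$ and $\langle W|=[w_0,w_1,\dots]$. With $a=A\sqrt t$, $b=B\sqrt t$ and $x=Y_t$, the numerator of $M_n(t)$ is the product in Lemma \ref{L-int}, and the denominator is $(ab)_n$. So the mean of $M_n(t)$ under either of the laws \eqref{marginal}, \eqref{transition} is $(ac,ad)_n/(abcd)_n$. For \eqref{marginal} this is $w_n$. For \eqref{transition} it is
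\[
\frac{(A\sqrt s\,e^{i\theta_s},A\sqrt s\,e^{-i\theta_s})_n}{(ABs)_n}=M_n(s).
\]
Thus, entry by entry,
\begin{equation}\label{mart}
\EE\big(\langle\mm_t|\big)=\langle W|,\qquad \EE\big(\langle\mm_t|\ \big|\ \calF_s\big)=\langle\mm_s|\quad\text{for } s\le t .
\end{equation}

\subsubsection*{Step 2: Bidiagonal matrices}
By definition, $(1-A_nBt)M_{n+1}(t)=(1-A_nS_t+A_n^2t)M_n(t)$. We rewrite this as
\[
S_tM_n(t)=t\big(A_nM_n(t)+BM_{n+1}(t)\big)+\frac{M_n(t)-M_{n+1}(t)}{A_n}.
\]
In other words, $S_t\langle\mm_t|=\langle\mm_t|(t\mx+\my)$, where $\mx,\my:\calV\to\calV$ are given by
\[
\mx e_n=A_ne_n+Be_{n+1},\qquad \my e_n=\frac{e_n-e_{n+1}}{A_n}.
\]
Put $\mD=(\mI+\mx)/(1-q)$, $\mE=(\mI+\my)/(1-q)$ and $|V\rangle=e_0$. Then
\begin{equation}\label{mult}
L_t\langle\mm_t|=\langle\mm_t|\mT_t,\qquad\text{where } \mT_t=(1-q)(\mE+t\mD).
\end{equation}

In view of \eqref{rates}, the three relations \eqref{DEHP} are equivalent to
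\begin{gather*}
\mx\my-q\my\mx=(1-q)\mI,\\
(\mx+AB\my)|V\rangle=(A+B)|V\rangle,\qquad \langle W|(\my+CD\mx)=(C+D)\langle W|.
\end{gather*}
The first one holds because $A_{n+1}=qA_n$ gives
\begin{align*}
\mx\my e_n&=e_n-qe_{n+1}+\tfrac{B}{A_n}(e_{n+1}-e_{n+2}),\\
q\my\mx e_n&=qe_n-qe_{n+1}+\tfrac{B}{A_n}(e_{n+1}-e_{n+2}).
\end{align*}
The second one is $Ae_0+Be_1+B(e_0-e_1)=(A+B)e_0$. For the third one we use $(1-BCDA_n)w_{n+1}=(1-CA_n)(1-DA_n)w_n$, and get
\[
\langle W|(\my+CD\mx)e_n=\frac{(1+CDA_n^2)w_n-(1-BCDA_n)w_{n+1}}{A_n}=(C+D)w_n .
\]

\subsubsection*{Step 3: Conditioning}
We claim that for $k=N,N-1,\dots,1$,
\[
\EE\big(L_{t_k}\cdots L_{t_N}\,\big|\,\calF_{t_k}\big)=\langle\mm_{t_k}|\mT_{t_k}\cdots\mT_{t_N}|V\rangle .
\]
For $k=N$ this follows from \eqref{mult}, as $\langle\mm_t|V\rangle=M_0(t)=1$. To go from $k+1$ to $k$, condition on $\calF_{t_k}$ using \eqref{mart}, and then multiply by $L_{t_k}$ using \eqref{mult}. All sums here are finite, because the column vectors belong to $\calV$. Taking expectations at $k=1$, we obtain
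\[
\EE\big(L_{t_1}\cdots L_{t_N}\big)=(1-q)^N\langle W|(\mE+t_1\mD)\cdots(\mE+t_N\mD)|V\rangle .
\]
The same formula with all times equal to $1\in J$ gives $(1-q)^NK_N=\EE(L_1^N)$, which is positive by Remark \ref{R-pos}. Lemma \ref{L-MS} now yields \eqref{main} under \eqref{small}.

\subsubsection*{Step 4: Extension to all parameters}
The times remain fixed. Let $\calR$ be the ring of quotients of real polynomials in $A,B,C,D,q$ whose denominators have no zeros in $\Omega$. Two elements of $\calR$ that agree on the open set \eqref{small} agree on all of $\Omega$. By Remark \ref{R-pos}, it is therefore enough to show that the left hand side of \eqref{main} and the two expectations on the right are in $\calR$.

The rates \eqref{rates} are in $\calR$. The law $\mu_N$ solves the balance equations with one of them replaced by $\sum_\tau\mu_N(\tau)=1$. By irreducibility this linear system is non-singular at every point of $\Omega$, so Cramer's rule gives $\mu_N(\tau)\in\calR$.

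Next, expand $x^m$ in the polynomials $p_n$ by applying \eqref{AW-rec} repeatedly, and use $\int p_n\,d\nu=0$ for $n\ge1$. This shows that the $m$-th moment of $\nu$ is a polynomial in $a,b,c+d,cd,q$ divided by a product of factors $1-abcdq^j$ with $j\ge0$. In \eqref{marginal} we have $abcd=ABCD<1$, so $\EE(Y_t^m)\in\calR$. In \eqref{transition} we have $c+d=2x\sqrt{s/t}$, $cd=s/t$ and $abcd=ABs\le0$, so $\EE(Y_t^m|\calF_s)$ is a polynomial in $Y_s$ with coefficients in $\calR$. Conditioning successively, we see that every joint moment of $(Y_t)$ is in $\calR$. Since $L_t=1+t+2\sqrt t\,Y_t$, so are both expectations in \eqref{main}.

Thus \eqref{main} holds on all of $\Omega$, including the cases $q=0$ and $A=0$ and the cases in which the laws have atoms. \qed

\begin{thebibliography}{99}

\bibitem{AW}
R.~Askey and J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

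\bibitem{BW10}
W.~Bryc and J.~Weso{\l}owski, \emph{Askey-Wilson polynomials, quadratic harnesses and martingales}, Ann. Probab. \textbf{38} (2010), 1221--1262.

\bibitem{BW17}
W.~Bryc and J.~Weso{\l}owski, \emph{Asymmetric simple exclusion process with open boundaries and quadratic harnesses}, J. Stat. Phys. \textbf{167} (2017), 383--415; arXiv:1511.01163.

\bibitem{CSSW}
S.~Corteel, R.~Stanley, D.~Stanton and L.~Williams, \emph{Formulae for Askey-Wilson moments and enumeration of staircase tableaux}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6009--6037; arXiv:1007.5174.

\bibitem{Corwin}
I.~Corwin, \emph{Some recent progress on the stationary measure for the open KPZ equation}, arXiv:2202.01836.

\bibitem{CK}
I.~Corwin and A.~Knizel, \emph{Stationary measure for the open KPZ equation}, arXiv:2103.12253.

\bibitem{DEHP}
B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993), 1493--1517.

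\bibitem{MS}
K.~Mallick and S.~Sandow, \emph{Finite dimensional representations of the quadratic algebra: applications to the exclusion process}, J. Phys. A \textbf{30} (1997), 4513--4526; arXiv:cond-mat/9705152.

\bibitem{Sandow}
S.~Sandow, \emph{Partially asymmetric exclusion process with open boundaries}, Phys. Rev. E \textbf{50} (1994), 2660--2667.

\bibitem{USW}
M.~Uchiyama, T.~Sasamoto and M.~Wadati, \emph{Asymmetric simple exclusion process with open boundaries and Askey-Wilson polynomials}, J. Phys. A \textbf{37} (2004), 4985--5002.

\bibitem{WWY}
Y.~Wang, J.~Weso{\l}owski and Z.~Yang, \emph{Askey-Wilson signed measures and open ASEP in the shock region}, arXiv:2307.06574.

\end{thebibliography}
\end{document}
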